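\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\euc}{\abs{\,\cdot\,}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\mw}{\mathrm{mw}}
\newcommand{\bus}{\mathrm{b}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
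\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\tr}{tr}

\title{Finsler volumes that are masses of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Finsler volumes that arise, in every complete metric space, as mass measures of Basso's \(\bL\)-currents. They are exactly the volumes induced by monotone sublinear functionals on the cone of semi-norms. Ivanov's inscribed Riemannian volume is one of them, which answers a question of Basso. We also show that Basso's mass formula for \(\bL^\sigma\)-currents holds in all spaces only when the unit ball of \(\sigma\) is a parallelotope, and we give a corrected version for every norm \(\sigma\).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In this article, we classify the notions of volume that can serve as the mass of metric currents. Ambrosio and Kirchheim \cite[Theorem~9.5]{AK} showed that the mass of a rectifiable current is its Gromov mass* volume, counted with multiplicity. Finsler geometry offers many other volumes (see \cite{APT, Ivanov}), and each of them can be integrated over a rectifiable current, as is done in \cite{BCS, Zust}. Such an integral, however, is not defined by duality with test forms, and it has no meaning for general currents.

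Basso \cite{Basso} proposed to obtain other volumes by changing the way in which test forms are measured. For a semi-norm \(\bL\) on \(\Lip(X,\R^n)\) he defined \(\bL\)-currents and their mass measures. His main theorem is a formula for the mass of rectifiable currents when \(\bL=\bL^\sigma\) is the Lipschitz constant with respect to a norm \(\sigma\) on \(\R^n\). He asked whether some \(\bL\) yields the inscribed Riemannian volume, at least on Finsler manifolds.

We prove a mass formula for a new family of semi-norms (Theorem~\ref{thm:main}), and we show that no choice of semi-norms produces any further volume (Theorem~\ref{thm:converse}). This answers Basso's question in all complete metric spaces. It also turns out that the formula for \(\bL^\sigma\) needs a correction; see Theorem~\ref{thm:sigma}.

\subsection{Definition of \(\bL^E\)-currents}
Throughout, \(n\geq 2\) and \(X\) is a complete metric space. Unless another norm is specified, \(\R^n\) carries the Euclidean norm \(\euc\). We use the terminology of \cite{Basso}. A \emph{Lipschitz norm} on \(X\) is any semi-norm \(\bL\) on \(\Lip(X,\R^n)\). It is \emph{compatible} if \(\bL(\beta\circ\pi)\leq\Lip(\beta)\,\bL(\pi)\) for all Lipschitz maps \(\beta\) from Euclidean \(\R^n\) to itself. An \emph{\(\bL\)-current} is a multilinear functional \(T\) on \(\Lip_b(X)\times\Lip(X)^n\) with three properties. First, \(T(f,\cdot)\) is continuous along pointwise convergent \(\bL\)-bounded sequences. Second, \(T(f,\pi)=0\) if a coordinate of \(\pi\) is constant near \(\spt f\). Third, some finite Borel measure \(\mu\) satisfies
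\begin{equation}\label{eq:mass}
\abs{T(f,\pi)}\leq\bL(\pi)^n\int_X\abs{f}\,d\mu\qquad\text{for all }(f,\pi).
\end{equation}
The least such \(\mu\) is the mass measure \(\norm{T}_{\bL}\). For \(\bL^\infty(\pi)=\max_i\Lip(\pi^{(i)})\) one gets the currents and the mass of Ambrosio and Kirchheim \cite[Proposition~1.2]{Basso}.

Our Lipschitz norms are built from the following objects. Let \(\Sigma\) be the cone of semi-norms on \(\R^n\).

\begin{definition}
A map \(E\colon\Sigma\to[0,\infty)\) is called an \emph{energy} if
\begin{enumerate}
\item \(E(s)\leq E(s')\) whenever \(s\leq s'\),
\item \(E(s+s')\leq E(s)+E(s')\), and \(E(\lambda s)=\lambda E(s)\) for \(\lambda\geq0\),
\item \(E(s)>0\) whenever \(s\neq0\).
\end{enumerate}
It is \emph{invariant} if \(E(s\circ O)=E(s)\) for all \(s\in\Sigma\) and \(O\in O(n)\).
\end{definition}

For a linear map \(A\) from \(\R^n\) to a normed space \(Y\) we write \(s_A(x)=\norm{Ax}\). If \(Y\) is finite-dimensional, we put
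\[
C_E(Y)=\big\{F\in\Hom(Y,\R^n):\tr(FA)\leq E(s_A)\text{ for all }A\in\Hom(\R^n,Y)\big\}.
\]

\begin{definition}
A map \(X\to\R^n\) is \emph{elementary} if it has the form \(h\circ\iota\), where \(\iota\colon X\to Y\) is a \(1\)-Lipschitz map to a finite-dimensional normed space and \(h\colon Y\to\R^n\) is a \(C^1\) map with \(D_yh\in C_E(Y)\) for all \(y\). Let \(\mathcal{B}_E(X)\) be the closure of the set of elementary maps in the topology of pointwise convergence. We set
\[
\bL^E(\pi)=\inf\big\{\lambda>0:\pi/\lambda\in\mathcal{B}_E(X)\big\}.
\]
\end{definition}

By Lemma~\ref{lem:LE} below, \(\bL^E\) is a Lipschitz norm and \(\bL^E(\pi\circ\varphi)\leq\Lip(\varphi)\,\bL^E(\pi)\). Hence, push-forwards under \(1\)-Lipschitz maps do not increase the \(\bL^E\)-mass.

\subsection{Rectifiable \(\bL^E\)-currents}
A \emph{Jacobian} is a non-zero monotone map \(\J\colon\Sigma\to[0,\infty)\) with \(\J(s\circ B)=\abs{\det B}\,\J(s)\) for all \(B\in GL(n)\). It is \emph{normalized} if \(\J(\euc)=1\). The axioms imply that \(\J\) is positive and continuous on the set of norms and vanishes elsewhere.

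Every rectifiable \(n\)-current \(T\) in \(X\) can be written as
\begin{equation}\label{eq:param}
T(f,\pi)=\sum_i\int_{K_i}\theta_i\cdot(f\circ\varphi_i)\cdot\det D(\pi\circ\varphi_i)\,d\Leb^n,
\end{equation}
with compact sets \(K_i\subset\R^n\), functions \(\theta_i\in L^1(K_i)\) and bi-Lipschitz maps \(\varphi_i\colon K_i\to X\) with disjoint images; see \cite[Theorem~4.5]{AK}. Let \(S=\bigcup_i\varphi_i(K_i)\) and define \(\theta\) on \(S\) by \(\theta\circ\varphi_i=\theta_i\). The \(\J\)-volume of \(S\), weighted with \(\abs{\theta}\), is the finite measure
\[
\abs{\theta}\,\mu^{\J}_S=\sum_i\varphi_{i\#}\big(\abs{\theta_i}\,\J(\md\varphi_i)\,\Leb^n\big),
\]
where \(\md\) is Kirchheim's metric differential \cite{Kirchheim}. We say that \(\bL\) \emph{realizes} \(\J\) on \(X\) if every rectifiable \(n\)-current \(T\) in \(X\) is an \(\bL\)-current and \(\norm{T}_{\bL}=\abs{\theta}\,\mu_S^{\J}\).

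An energy \(E\) induces a Jacobian, which is given on norms by
\[
\J^E(s)=\max\big\{\abs{\det F}:F\in C_E(\R^n,s)\big\}.
\]
If \(E\) is invariant, then by Lemma~\ref{lem:lewis} this simplifies to
\begin{equation}\label{eq:min}
\J^E(s)=\min_{\abs{\det B}=1}\Big(\frac{E(s\circ B)}{n}\Big)^n.
\end{equation}
For \(n=2\), areas defined by such a minimization were introduced by Lytchak and Wenger \cite{LW} in their study of energy minimizing discs. We borrow the word energy from there, although the axioms differ. We write \(\mu^E_S\) for the volume induced by \(\J^E\). The next two theorems are our main results.

\begin{theorem}\label{thm:main}
Let \(E\) be an energy and \(X\) a complete metric space. Then the \(\bL^E\)-currents in \(X\) are exactly the \(n\)-currents of Ambrosio and Kirchheim, and every rectifiable \(n\)-current \(T\) in \(X\) satisfies
\[
\norm{T}_{\bL^E}=\abs{\theta}\,\mu^E_S.
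\]
\end{theorem}

For \(E(s)=\sum_is(e_i)\), the set \(C_E(Y)\) consists of the maps whose coordinates have norm at most one. In this case \(\J^E\) is the mass* Jacobian \(\J^{m*}\), and we recover the formula of Ambrosio and Kirchheim.

\begin{theorem}\label{thm:converse}
For a Jacobian \(\J\) the following are equivalent.
\begin{enumerate}
\item On every complete metric space, some Lipschitz norm realizes \(\J\).
\item On every finite-dimensional normed space, some Lipschitz norm realizes \(\J\).
\item \(\J=\J^E\) for some energy \(E\).
\end{enumerate}
The equivalence persists if the Lipschitz norms are required to be compatible and the energy to be invariant.
\end{theorem}

We call such Jacobians \emph{realizable}. In (1) and (2) the semi-norms need not be continuous in any sense, and those on different spaces need not be related. To extract a single energy from them, we use a fixed point theorem of Barto\v{s}ov\'a, L\'opez-Abad, Lupini and Mbombo \cite{BLLM}, which comes from Ramsey theory.

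We now turn to \(\bL^\sigma(\pi)\), the Lipschitz constant of \(\pi\colon X\to(\R^n,\sigma)\). Let
\[
\J^\sigma(s)=\max\big\{\abs{\det F}:\sigma\circ F\leq s\big\}.
\]
It is stated in \cite[Theorem~1.5]{Basso} that \(\bL^\sigma\) realizes \(\J^\sigma\) on every \(X\). Moreover, \cite[Theorems~1.8 and~6.2]{Basso} state that the volume densities of \(\J^\sigma\) are extendibly convex. Here, the \emph{density} of \(\J\) on a normed space \(Y\) is the function \(\phi(Ae_1\wedge\dots\wedge Ae_n)=\J(s_A)\) on simple \(n\)-vectors. It is \emph{extendibly convex} if it extends to a norm on \(\Lambda^nY\).

The proofs of these statements use that a \(1\)-Lipschitz map from a subset of \(X\) to \((\R^n,\sigma)\) has a \(1\)-Lipschitz extension to \(X\). This is false in general, and so are the statements. For example, let \(n=2\) and \(\sigma=\euc\), so that \(\J^\sigma\) is the circumscribed Riemannian Jacobian. In \(\Lambda^2\ell_\infty^3\) we have
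\[
2\,(e_1-e_3)\wedge(e_2-e_3)=e_1\wedge(e_2-e_3)+e_2\wedge(e_3-e_1)+e_3\wedge(e_1-e_2).
\]
Each pair of vectors on the right induces the norm \(\max\{\abs{x},\abs{y}\}\), whose circumscribed ellipse is \(x^2+y^2\leq2\). So each term has density \(1/2\). The pair on the left induces \(\max\{\abs{x},\abs{y},\abs{x+y}\}\), whose circumscribed ellipse is \(x^2+xy+y^2\leq1\). So the left-hand side has density \(\sqrt3>3/2\), and convexity fails.

The following theorem describes what is true. Let \(\mathcal{F}_\sigma(Y)\) be the set of all compositions \(Y\to\ell_\infty^N\to(\R^n,\sigma)\) of two linear contractions, with \(N\) arbitrary. For \(s\in\Sigma\) we put \(E_\sigma(s)=\sup\{\tr F:F\in\mathcal{F}_\sigma(\R^n,s)\}\). We write \(\mu_S^\sigma\) for the volume induced by \(\J^\sigma\).

\begin{theorem}\label{thm:sigma}
Let \(\sigma\) be a norm on \(\R^n\). Then \(E_\sigma\) is an energy, and every rectifiable \(n\)-current \(T\) in a complete metric space \(X\) satisfies
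\begin{equation}\label{eq:sigma}
\abs{\theta}\,\mu_S^{E_\sigma}\leq\norm{T}_{\bL^\sigma}\leq\abs{\theta}\,\mu_S^\sigma.
\end{equation}
Equality holds on the left if \(X\) is an injective metric space, and on the right if \(X\) is a closed Finsler \(n\)-manifold. Moreover, the following are equivalent.
\begin{enumerate}
\item The unit ball of \(\sigma\) is a parallelotope.
\item \(\bL^\sigma\) realizes \(\J^\sigma\) on every complete metric space.
\item \(\J^\sigma\) is realizable.
\item The density of \(\J^\sigma\) is convex on every normed space of dimension \(n+1\).
\end{enumerate}
\end{theorem}

In particular, the application to Finsler manifolds in \cite[Proposition~1.6]{Basso} remains valid.

\subsection{Applications to Finsler volumes}
Let \(W(s)=\int_{S^{n-1}}s(u)\,du\), where \(du\) is the uniform probability measure. Both \(n\max_{S^{n-1}}s\) and \(nW(s)\) are invariant energies. By \eqref{eq:min}, the first induces the inscribed Riemannian Jacobian \(\J^{\ir}\) of Ivanov \cite{Ivanov}. We denote the Jacobian of the second by \(\J^{\mw}\), for minimal mean width. Our first application answers the question raised after \cite[Proposition~1.6]{Basso}.

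\begin{proposition}\label{prop:ir}
On every complete metric space, the Jacobians \(\J^{\ir}\) and \(\J^{\mw}\) are realized by compatible Lipschitz norms. Any normalized Jacobian \(\J\) with this property satisfies \(\J^{\mw}\leq\J\leq\J^{\ir}\).
\end{proposition}

A Jacobian \(\J\) is \emph{totally convex} if every \(n\)-dimensional subspace of a finite-dimensional normed space is the range of a linear projection that does not increase the density of \(\J\). This is known for \(\J^{m*}\) and \(\J^{\ir}\); see \cite{APT, Ivanov}. We obtain a family of such Jacobians, which takes the place of the family \(\J^\sigma\).

\begin{proposition}\label{prop:convex}
For every energy \(E\), the Jacobian \(\J^E\) is totally convex and its densities are extendibly convex.
\end{proposition}

The Busemann and Holmes--Thompson volumes are known not to be totally convex in general; see \cite[Section~4.3]{APT} and the references there. Our last result excludes all volumes below Busemann's at once. It also shows that total convexity does not suffice in Theorem~\ref{thm:converse}.

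\begin{proposition}\label{prop:non}
No normalized Jacobian that is bounded above by the Busemann Jacobian \(\J^{\bus}\) is realizable. This applies to the Busemann, Holmes--Thompson and circumscribed Riemannian Jacobians. For \(n=2\), the Jacobian \(\max\{\J^{\mw},\frac{99}{100}\J^{m*}\}\) is normalized and totally convex, but not realizable.
\end{proposition}

\section{Basic properties of energies}

In this section \(E\) is an energy, and \(Y\), \(Z\) are finite-dimensional normed spaces. The axioms imply that \(A\mapsto E(s_A)\) is a norm on \(\Hom(\R^n,Y)\). The set \(C_E(Y)\) is the dual unit ball for the pairing \(\tr(FA)\). Thus it is compact, convex and symmetric, and
\begin{equation}\label{eq:dual}
E(s_A)=\max_{F\in C_E(Y)}\tr(FA).
\end{equation}
Also, \(E\) is continuous, because \(\abs{E(s)-E(s')}\leq E(\euc)\max_{S^{n-1}}\abs{s-s'}\).

\begin{lemma}\label{lem:C}
The following statements hold.
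\begin{enumerate}[label=(\alph*)]
\item If \(U\colon Y\to Z\) is a linear contraction and \(F\in C_E(Z)\), then \(FU\in C_E(Y)\).
\item If \(Y\subset Z\), then every \(F\in C_E(Y)\) extends to an element of \(C_E(Z)\).
\item There is \(\kappa\geq1\), depending only on \(E\), such that \(\norm{F}\leq1/\kappa\) implies \(F\in C_E(Y)\), and \(F\in C_E(Y)\) implies \(\norm{F}\leq\kappa\).
\item \(\J^E\) is a Jacobian, and \(\J^E(s_A)=\max_{F\in C_E(Y)}\abs{\det(FA)}\) for every \(A\in\Hom(\R^n,Y)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because \(s_{UA}\leq s_A\). For (b), apply the Hahn--Banach theorem to the functional \(A\mapsto\tr(FA)\) on the subspace \(\Hom(\R^n,Y)\) of \(\Hom(\R^n,Z)\).

For (c), choose \(c>0\) such that \(E(s_\xi)\geq c\norm{\xi}\) for all \(\xi\in\Hom(\R^n,\R)\). For every \(A\) there is such a \(\xi\) with \(s_\xi\leq s_A\) and \(\norm{\xi}=\norm{A}\). Hence
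\[
\tr(FA)\leq n\norm{F}\norm{A}\leq(n/c)\norm{F}\,E(s_A).
\]
Conversely, if \(F\in C_E(Y)\), then testing with \(A=\xi(\cdot)y\) gives \(\xi(Fy)\leq E(\euc)\norm{\xi}\norm{y}\).

By (a), \(\J^E\) is monotone and has the required behavior under \(GL(n)\), and by (c) it is non-zero. If \(A\) is injective, then (a) and (b) give \(C_E(\R^n,s_A)=\{FA:F\in C_E(Y)\}\). Otherwise both sides of the formula in (d) vanish.
\end{proof}

The next lemma is the determinant maximization argument of Lewis \cite{Lewis}.

\begin{lemma}\label{lem:lewis}
Let \(s\) be a norm and let \(F_0\in C_E(\R^n,s)\) satisfy \(\abs{\det F_0}=\J^E(s)\). Then
\begin{equation}\label{eq:lewis}
E(s\circ F_0^{-1})\leq n\qquad\text{and}\qquad n\,\J^E(s)^{1/n}\leq\max_{O\in O(n)}E(s\circ O).
\end{equation}
In particular, \eqref{eq:min} holds if \(E\) is invariant.
\end{lemma}

\begin{proof}
For \(F\in C_E(\R^n,s)\) and \(t\in[0,1]\) we have \(\det((1-t)I+tFF_0^{-1})\leq1\). Differentiating at \(t=0\) gives \(\tr(FF_0^{-1})\leq n\), so the first inequality follows from \eqref{eq:dual}. Next, choose \(O\) such that \(F_0O\) is symmetric and positive definite. Then \(n\abs{\det F_0}^{1/n}\leq\tr(F_0O)\leq E(s\circ O)\).

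Let \(E\) be invariant. The second inequality, applied to \(s\circ B\), gives \(\J^E(s)\leq(E(s\circ B)/n)^n\) whenever \(\abs{\det B}=1\). By the first, equality holds for \(B=\abs{\det F_0}^{1/n}F_0^{-1}\).
\end{proof}

\begin{lemma}\label{lem:LE}
\(\bL^E\) is a Lipschitz norm with unit ball \(\mathcal{B}_E(X)\), and
\[
\kappa^{-1}\Lip(\pi)\leq\bL^E(\pi)\leq\kappa\Lip(\pi).
\]
Every Lipschitz map \(\varphi\colon X'\to X\) satisfies \(\bL^E(\pi\circ\varphi)\leq\Lip(\varphi)\,\bL^E(\pi)\). If \(E\) is invariant, then \(\bL^E\) is compatible.
\end{lemma}

\begin{proof}
Let \(h_1\circ\iota_1\) and \(h_2\circ\iota_2\) be elementary and \(t\in[0,1]\). The map \((\iota_1,\iota_2)\) into \(Y=Y_1\oplus_\infty Y_2\) is \(1\)-Lipschitz. By Lemma~\ref{lem:C}(a), the derivatives of \(th_1(y_1)+(1-t)h_2(y_2)\) lie in \(C_E(Y)\). So the elementary maps form a convex symmetric set, and \(\mathcal{B}_E(X)\) is closed, convex and symmetric. By Lemma~\ref{lem:C}(c), its elements are \(\kappa\)-Lipschitz. Moreover, every \((1/\kappa)\)-Lipschitz map \(\pi\) is elementary, with \(\iota=\kappa\pi\) and \(h(y)=y/\kappa\). This proves the first sentence.

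If \(h\circ\iota\) is elementary and \(\lambda>\Lip(\varphi)\), then \(\lambda^{-1}h\circ\iota\circ\varphi\) is elementary. Indeed, it is the composition of \(\lambda^{-1}\iota\circ\varphi\) and \(y\mapsto\lambda^{-1}h(\lambda y)\). Passing to the closure gives the second claim.

Finally, let \(E\) be invariant. Since \(\tr(OFA)=\tr(FAO)\), the set \(C_E(Y)\) is stable under composition with orthogonal maps. By convexity it is stable under composition with all linear contractions of \(\R^n\). Hence, composition with a smooth \(1\)-Lipschitz map \(\beta\) preserves elementary maps, and so it preserves \(\mathcal{B}_E(X)\). Mollification removes the smoothness assumption, and compatibility follows by rescaling.
\end{proof}

\section{Volumes of rectifiable \(\bL\)-currents}

We need two standard facts about a compact set \(K\subset\R^n\). First, if maps \(u_k\colon K\to\R^n\) with uniformly bounded Lipschitz constants converge pointwise to \(u\), then
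\begin{equation}\label{eq:weak}
\int_Kg\det Du_k\,d\Leb^n\to\int_Kg\det Du\,d\Leb^n\qquad\text{for all }g\in L^1(K).
\end{equation}
This is the weak continuity of determinants \cite[Example~3.2]{AK}, applied to convergent subsequences of Lipschitz extensions to \(\R^n\). Second, if \(\varphi\colon K\to X\) is Lipschitz and \((x_j)\) is dense in \(\varphi(K)\), then for almost every \(p\in K\),
\begin{equation}\label{eq:md}
\md_p\varphi(v)=\sup_j\,\abs{D_p\big(d(x_j,\varphi(\cdot))\big)(v)}\qquad\text{for all }v\in\R^n;
\end{equation}
see \cite{AKrect, Kirchheim}.

Recall that the \emph{essential supremum} of a family of non-negative measurable functions on \(K\) is the least measurable function \(K\to[0,\infty]\), up to null sets, that dominates each member almost everywhere. It is the pointwise supremum of a countable subfamily. For a Lipschitz norm \(\bL\) on \(X\), let \(G^{\bL}_\varphi\) be the essential supremum of the functions \(\abs{\det D(\pi\circ\varphi)}\) with \(\bL(\pi)\leq1\).

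\begin{lemma}\label{lem:esssup}
Let \(\bL\) be any Lipschitz norm on \(X\), and let \(T\) be as in \eqref{eq:param}. A finite Borel measure \(\mu\) satisfies \eqref{eq:mass} if and only if
\[
\mu\geq\sum_i\varphi_{i\#}\big(\abs{\theta_i}\,G^{\bL}_{\varphi_i}\,\Leb^n\big).
\]
\end{lemma}

\begin{proof}
By homogeneity, \eqref{eq:mass} means that \(\abs{T(f,\pi)}\leq\int\abs{f}\,d\mu\) whenever \(\bL(\pi)\leq1\). For fixed \(\pi\), the functional \(T(\cdot,\pi)\) is integration against a finite signed measure. The \(\varphi_i\) are injective and have disjoint images, so its total variation is
\[
\eta_\pi=\sum_i\varphi_{i\#}\big(\abs{\theta_i\det D(\pi\circ\varphi_i)}\,\Leb^n\big).
\]
As \(\Lip_b(X)\) is dense in \(L^1(\mu+\eta_\pi)\), condition \eqref{eq:mass} is equivalent to \(\mu\geq\eta_\pi\) for all \(\pi\) with \(\bL(\pi)\leq1\). The least upper bound of finitely many \(\eta_\pi\) is obtained by taking the maximum of their densities. The claim now follows by monotone convergence.
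\end{proof}

\begin{proposition}\label{prop:density}
If \(E\) is an energy and \(\varphi\colon K\to X\) is bi-Lipschitz, then \(G_\varphi^{\bL^E}=\J^E(\md\varphi)\) almost everywhere.
\end{proposition}

\begin{proof}
Let \(\pi=h\circ\iota\) be elementary. For almost every \(p\), the map \(A=D_p(\iota\circ\varphi)\) exists and \(s_A\leq\md_p\varphi\). The chain rule and Lemma~\ref{lem:C}(d) give
\begin{equation}\label{eq:upper}
\abs{\det D_p(\pi\circ\varphi)}\leq\J^E(\md_p\varphi).
\end{equation}
Any \(\pi\in\mathcal{B}_E(X)\) is the limit of a sequence of elementary maps on a countable dense subset of \(\varphi(K)\). These maps are \(\kappa\)-Lipschitz, so they converge on all of \(\varphi(K)\). By \eqref{eq:weak}, inequality \eqref{eq:upper} holds almost everywhere for \(\pi\) as well.

For the reverse inequality, let \((x_j)\) be dense in \(\varphi(K)\) and consider the \(1\)-Lipschitz maps
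\[
\iota_N\colon X\to\ell_\infty^N,\qquad\iota_N(x)=\big(d(x_1,x),\dots,d(x_N,x)\big).
\]
Put \(s_{N,p}(v)=\norm{D_p(\iota_N\circ\varphi)v}_\infty\). The map \(F\circ\iota_N\) is elementary for every \(F\in C_E(\ell_\infty^N)\). Letting \(F\) run through a countable dense subset, we infer from Lemma~\ref{lem:C}(d) that \(G_\varphi^{\bL^E}(p)\geq\J^E(s_{N,p})\) almost everywhere. For almost every \(p\), the semi-norm \(\md_p\varphi\) is a norm, and \(s_{N,p}\) increases to it by \eqref{eq:md}. By Dini's theorem the convergence is uniform on \(S^{n-1}\). Hence \(\J^E(s_{N,p})\to\J^E(\md_p\varphi)\).
\end{proof}

\section{Realizable Jacobians}

This section contains the main step towards Theorem~\ref{thm:converse}.

\begin{proposition}\label{prop:energy}
Suppose that on every finite-dimensional normed space some Lipschitz norm realizes \(\J\). Then \(\J=\J^E\) for an energy \(E\). If the Lipschitz norms are compatible, then \(E\) can be chosen to be invariant.
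\end{proposition}

\subsection{A single normed space}
Let \(Y\) be a normed space with \(n\leq\dim Y<\infty\). We say that \(C\subset\Hom(Y,\R^n)\) \emph{represents} \(\J\) if \(C\) is closed, convex and symmetric, and
\begin{equation}\label{eq:rep}
\sup_{F\in C}\,\abs{\det(FA)}=\J(s_A)\qquad\text{for all }A\in\Hom(\R^n,Y).
\end{equation}
We call \(C\) \emph{invariant} if \(OC=C\) for all \(O\in O(n)\).

\begin{lemma}\label{lem:linear}
If \(\bL\) realizes \(\J\) on \(Y\), then some set \(C\) represents \(\J\). If \(\bL\) is compatible, then \(C\) can be chosen to be invariant.
\end{lemma}

\begin{proof}
Let \(\mathcal{B}=\{\bL\leq1\}\). As \(L^1_{\mathrm{loc}}\) is separable and metrizable, there is a countable set \(\mathcal{P}\subset\mathcal{B}\) whose derivatives are \(L^1_{\mathrm{loc}}\)-dense in \(\{D\pi:\pi\in\mathcal{B}\}\). We may assume that \(\mathcal{P}\) is symmetric and closed under rational convex combinations. In the compatible case we also assume that it is stable under a countable dense subgroup of \(O(n)\). By Rademacher's theorem, the set
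\[
C_y=\overline{\{D_y\pi:\pi\in\mathcal{P}\}}
\]
is defined for almost every \(y\in Y\). It is convex and symmetric, and it is invariant in the compatible case. Passing to almost everywhere convergent subsequences, we see that each \(\pi\in\mathcal{B}\) satisfies \(D_y\pi\in C_y\) for almost every \(y\).

Fix an injective \(A\) and consider the measurable function \(g(y)=\sup_{F\in C_y}\abs{\det(FA)}\). We claim that \(g=\J(s_A)\) almost everywhere. Let \(Q=[0,1]^n\), and for \(w\in Y\) define \(\varphi_w\colon Q\to Y\) by \(\varphi_w(p)=w+Ap\). Lemma~\ref{lem:esssup}, applied to \(\varphi_{w\#}\bb{Q}\), shows that for every \(w\),
\begin{equation}\label{eq:every}
G^{\bL}_{\varphi_w}=\J(s_A)\qquad\text{almost everywhere on }Q.
\end{equation}
By Fubini's theorem, a Borel set \(N\subset Y\) is null if and only if \(\varphi_w^{-1}(N)\) is null for almost every \(w\). In particular, for each \(\pi\in\mathcal{B}\) and almost every \(w\), we have \(D_p(\pi\circ\varphi_w)=(D_{\varphi_w(p)}\pi)A\) for almost every \(p\). So \eqref{eq:every} gives \(g\leq\J(s_A)\) almost everywhere.

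Now let \(\epsilon>0\) and \(w_0\in Y\). By \eqref{eq:every}, there are \(\pi_1,\dots,\pi_m\in\mathcal{B}\) and Borel functions \(f_1,\dots,f_m\) on \(Q\) with \(\sum_k\abs{f_k}\leq1\) such that
\[
\sum_{k=1}^m\int_Qf_k\det D(\pi_k\circ\varphi_w)\,d\Leb^n>\J(s_A)-\epsilon
\]
for \(w=w_0\). By \eqref{eq:weak}, this remains true for all \(w\) in a neighborhood of \(w_0\). For almost every \(w\), the left-hand side is at most \(\int_Qg\circ\varphi_w\). Countably many such neighborhoods cover \(Y\), and \(\epsilon\) is arbitrary. Hence \(\int_Qg\circ\varphi_w\geq\J(s_A)\) for almost every \(w\), and the claim follows.

Thus, there is a point \(y\) such that \(C=C_y\) satisfies \eqref{eq:rep} for a countable dense set of injective maps \(A\). The polynomials \(A\mapsto\det(FA)\), \(F\in C\), are then bounded in absolute value by \(\J(\euc)\norm{A}^n\). So they form a bounded subset of a finite-dimensional space, and the left-hand side of \eqref{eq:rep} is continuous in \(A\). This gives \eqref{eq:rep} for all injective \(A\). For all other \(A\), both sides vanish.
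\end{proof}

If \(C\) represents \(\J\) and \(\abs{\det B}=1\), then so does \(BC\). Up to this action, we have a bound that does not depend on \(Y\).

\begin{lemma}\label{lem:bound}
There is a constant \(R\), depending only on \(n\) and \(\J(\euc)\), with the following property. If \(\dim Y\geq2n\) and \(C\subset\Hom(Y,\R^n)\) represents \(\J\), then there is \(B\) with \(\abs{\det B}=1\) such that \(\norm{BF}\leq R\) for all \(F\in C\). If \(C\) is invariant, then one can take \(B=I\).
\end{lemma}

\begin{proof}
The symbol \(\lesssim\) hides constants that depend only on \(n\) and \(\J(\euc)\). By \eqref{eq:rep},
\begin{equation}\label{eq:hadamard}
\abs{\det(Fy_1,\dots,Fy_n)}\lesssim\norm{y_1}\dotsm\norm{y_n}\qquad\text{for all }F\in C,\ y_i\in Y.
\end{equation}
Call a pair \((F,A)\) \emph{good} if \(F\in C\), \(\norm{A}\leq1\) and \(\abs{\det(FA)}\geq\frac12n^{-n/2}\J(\euc)\). By John's theorem, every \(n\)-dimensional subspace of \(Y\) is the image of a map \(A\) with \(n^{-1/2}\euc\leq s_A\leq\euc\). By \eqref{eq:rep}, this \(A\) belongs to a good pair.

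Let \((F,A)\) be good and put \(U=FA\). Cramer's rule and \eqref{eq:hadamard} give
\begin{equation}\label{eq:cramer1}
\abs{U^{-1}Fy}\lesssim\norm{y}\qquad\text{for all }y\in Y.
\end{equation}
We claim that also
\begin{equation}\label{eq:cramer2}
\abs{U^{-1}F'y}\lesssim\norm{y}\qquad\text{for all }F'\in C,\ y\in\ker F.
\end{equation}
To see this, put \(F_t=(1-t)F+tF'\). Let \(q(t)\) be the determinant of the matrix \(F_tA\) with its \(i\)-th column replaced by \(F_ty=tF'y\). Then \(q\) is a polynomial of degree at most \(n\), and \(\abs{q}\lesssim\norm{y}\) on \([0,1]\) by convexity of \(C\) and \eqref{eq:hadamard}. Hence \(\abs{q'(0)}\lesssim\norm{y}\). But \(q'(0)\) is the determinant of \(U\) with its \(i\)-th column replaced by \(F'y\). So \eqref{eq:cramer2} follows from Cramer's rule.

Choose a good pair \((F_1,A_1)\). Since \(\dim\ker F_1\geq n\), there is a good pair \((F_2,A_2)\) such that \(A_2\) maps into \(\ker F_1\). Put \(U_i=F_iA_i\). By \eqref{eq:cramer2} we have \(\norm{U_1^{-1}U_2}\lesssim1\). Given \(y\in Y\), let
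\[
y_1=A_2U_2^{-1}F_2y\in\ker F_1,\qquad y_2=y-y_1\in\ker F_2.
\]
Then \(\norm{y_1},\norm{y_2}\lesssim\norm{y}\) by \eqref{eq:cramer1}. Using \eqref{eq:cramer2} for both pairs, we find for every \(F\in C\) that
\[
\abs{U_1^{-1}Fy}\leq\abs{U_1^{-1}Fy_1}+\norm{U_1^{-1}U_2}\cdot\abs{U_2^{-1}Fy_2}\lesssim\norm{y}.
\]
As \(\abs{\det U_1}\leq\J(\euc)\), we can take \(B=\abs{\det U_1}^{1/n}U_1^{-1}\). If \(C\) is invariant, then \(\norm{B}\geq1\) yields \(\abs{Fy}\leq\max_{O\in O(n)}\abs{BOFy}\leq R\norm{y}\).
\end{proof}

\subsection{General case}
Let \(\G\) be the real Gurarij space, and let \(\Iso(\G)\) be its group of surjective linear isometries with the strong operator topology. We use only the following three properties of this Banach space.
\begin{enumerate}[label=(G\arabic*)]
\item Every finite-dimensional normed space admits a linear isometric embedding into \(\G\).
\item If \(V\subset\G\) is a finite-dimensional subspace, \(u\colon V\to\G\) is a linear isometric embedding and \(\epsilon>0\), then \(\norm{g|_V-u}\leq\epsilon\) for some \(g\in\Iso(\G)\).
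\item Every continuous action of \(\Iso(\G)\) on a non-empty compact Hausdorff space has a fixed point.
\end{enumerate}
See \cite{KS} for (G1) and (G2). Property (G3) is the extreme amenability theorem of \cite{BLLM}. The idea of using it to make a function of \(A\) depend only on \(s_A\) is also taken from there.

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Let \(\mathcal{K}\) be the set of all semi-norms \(b\) on \(\Hom(\R^n,\G)\) with \(b(A)\leq nR\norm{A}\). In the compatible case we require in addition that \(b(AO)=b(A)\) for all \(O\in O(n)\). With the topology of pointwise convergence, \(\mathcal{K}\) is a compact Hausdorff space. Its elements are \(nR\)-Lipschitz, so the action \((g\cdot b)(A)=b(g^{-1}A)\) of \(\Iso(\G)\) is jointly continuous.

For \(b\in\mathcal{K}\) and injective \(A\in\Hom(\R^n,\G)\), let
\[
C(b,A)=\big\{F\in\Hom(\R^n,\R^n):\tr(FB)\leq b(AB)\text{ for all }B\in\Hom(\R^n,\R^n)\big\}.
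\]
This is the compact convex set with support function \(B\mapsto b(AB)\). It therefore depends continuously on \(b\) in the Hausdorff distance. Hence,
\[
\mathcal{K}_A=\Big\{b\in\mathcal{K}:\max_{F\in C(b,A)}\abs{\det F}=\J(s_A)\Big\}
\]
is closed.

We show that any finitely many sets \(\mathcal{K}_{A_1},\dots,\mathcal{K}_{A_m}\) intersect. Choose a finite-dimensional subspace \(Y\subset\G\) with \(\dim Y\geq2n\) that contains the images of the \(A_j\). By Lemmas~\ref{lem:linear} and~\ref{lem:bound}, \(\J\) is represented by a set \(C\subset\Hom(Y,\R^n)\) of maps of norm at most \(R\), which is invariant in the compatible case. The semi-norm \(b_Y(A)=\max_{F\in C}\tr(FA)\) is at most \(nR\norm{A}\). Thus,
\[
b(A)=\inf\big\{b_Y(A')+nR\norm{A-A'}:A'\in\Hom(\R^n,Y)\big\}
\]
extends \(b_Y\) and belongs to \(\mathcal{K}\). Comparing support functions gives \(C(b,A_j)=\{FA_j:F\in C\}\), and so \(b\in\mathcal{K}_{A_j}\) for all \(j\).

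It follows that \(\bigcap_A\mathcal{K}_A\) is non-empty and compact. It is stable under \(\Iso(\G)\), since \(s_{gA}=s_A\). By (G3) it contains a fixed point \(b\). If \(s_A=s_{A'}\), then \(Ax\mapsto A'x\) is an isometric embedding, and so \(b(A)=b(A')\) by (G2). In view of (G1), the rule \(E(s_A)=b(A)\) defines a positively homogeneous map \(E\colon\Sigma\to[0,\infty)\). It is invariant in the compatible case.

We check that \(E\) is an energy. Given \(s,s'\in\Sigma\), let \(q\colon\R^n\to V\) and \(q'\colon\R^n\to V'\) be the maps onto the associated normed quotients. Put \(A=(q,0)\) and \(A'=(0,q')\). If we embed \(V\oplus_1V'\) into \(\G\), then \(s_{A+A'}=s+s'\), so \(E\) is subadditive. If \(s\leq s'\) and we embed \(V\oplus_\infty V'\) instead, then \(s_{A\pm A'}=s'\). Hence
\[
2E(s)=b(2A)\leq b(A+A')+b(A-A')=2E(s').
\]
Suppose that \(E(s)=0\) for some \(s\neq0\). Choose a functional \(\xi\neq0\) with \(s_\xi\leq s\), and \(A\) with \(s_A=\euc\). Testing with \(B=\xi(\cdot)y\), we find that \(\xi(Fy)\leq\abs{y}E(s_\xi)=0\) for all \(y\in\R^n\) and \(F\in C(b,A)\). So all these \(F\) are singular, contradicting \(b\in\mathcal{K}_A\).

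Finally, \(C_E(\R^n,s_A)=C(b,A)\) for every injective \(A\). Therefore \(\J^E=\J\).
\end{proof}

\section{Obstructions to convexity and realizability}

We prove two lemmas by first variation arguments. They will be used for Theorem~\ref{thm:sigma} and Proposition~\ref{prop:non}, respectively.

\begin{lemma}\label{lem:parallelotope}
If the density of \(\J^\sigma\) is convex on every normed space of dimension \(n+1\), then the unit ball of \(\sigma\) is a parallelotope.
\end{lemma}

\begin{proof}
For a matrix \(H\) put \(\ell_H(x)=\langle\nabla\sigma(x),Hx\rangle\), which is defined almost everywhere. Integration by parts gives \(\int\ell_He^{-\sigma}=\tr(H)\int e^{-\sigma}\). Hence,
\begin{equation}\label{eq:rigid}
\ell_H\leq0\text{ a.e.\ and }\tr H\geq0\quad\Longrightarrow\quad\ell_H=0\text{ a.e.}
\end{equation}
Let \(D\subset\R^n\) be the unit sphere of the norm dual to \(\sigma\). Let \(\psi\colon D\to\R\) be odd and continuous, and let \(1\leq k\leq n\). We claim that \(g(x)=\psi(\nabla\sigma(x))\,x_k\) agrees almost everywhere with some \(\ell_H\).

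Equip \(\R^n\times\R\) with the norm
\[
\norm{(x,y)}=\max\Big\{\abs{y},\ \max_{\xi\in D}\big(\langle\xi,x\rangle+\psi(\xi)y\big)\Big\},
\]
and put \(A_tx=(x,tx_k)\) and \(s_t=s_{A_t}\). Then \(\abs{s_t-\sigma}\leq c\abs{t}\sigma\) for some constant \(c\), so \(j(t)=\J^\sigma(s_t)=1+O(t)\). The \(n\)-vector \(A_te_1\wedge\dots\wedge A_te_n\) is affine in \(t\), so \(j\) is convex. If \(\sigma\) is differentiable at \(x\), then \(\nabla\sigma(x)\) is the only maximizer of \(\langle\cdot,x\rangle\) on \(D\). Therefore \(s_t(x)=\sigma(x)+tg(x)+o(t)\).

Choose \(F_t\) with \(\sigma\circ F_t\leq s_t\) and \(\abs{\det F_t}=j(t)\). Every limit point of \(F_t\) as \(t\to0\) is a volume preserving contraction of \((\R^n,\sigma)\). So it lies in the compact group \(\Gamma\) of linear isometries of \(\sigma\). Fix an inner product on matrices that is invariant under left multiplication by \(\Gamma\). After multiplying \(F_t\) on the left by an element of \(\Gamma\), we may assume that \(I\) is a point of \(\Gamma\) nearest to \(F_t\). Then \(F_t\to I\), and \(F_t-I\) is orthogonal to the Lie algebra \(\mathfrak{g}\) of \(\Gamma\). By convexity of \(\sigma\), for almost every \(x\),
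\begin{equation}\label{eq:first}
\ell_{F_t-I}(x)\leq\sigma(F_tx)-\sigma(x)\leq tg(x)+o(t).
\end{equation}

Suppose that \(\norm{F_t-I}/\abs{t}\to\infty\) along a sequence \(t\to0\). Let \(H\) be a limit point of \((F_t-I)/\norm{F_t-I}\) along this sequence. Then \(\ell_H\leq0\) by \eqref{eq:first}, and \(\tr H=0\) because \(\det F_t=1+O(t)\). So \(\ell_H=0\) almost everywhere by \eqref{eq:rigid}. By Fubini's theorem and continuity, \(\sigma\) is constant along the flow \(e^{\tau H}\), that is, \(H\in\mathfrak{g}\). This is impossible, as \(H\neq0\) is orthogonal to \(\mathfrak{g}\).

Consequently, the limits \(H_\pm=\lim(F_{\pm t}-I)/t\) exist along some sequence \(t\downarrow0\). By \eqref{eq:first} we have \(\ell_{H_\pm}\leq\pm g\). Moreover, \(j(t)+j(-t)\geq2\) gives \(\tr(H_++H_-)\geq0\). Applying \eqref{eq:rigid} to \(H_++H_-\), we get \(g=\ell_{H_+}\) almost everywhere, as claimed.

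Let \(D_0\subset D\) be the essential range of \(\nabla\sigma\). It is symmetric. Suppose that it contains \(n+1\) antipodal pairs. Choose odd continuous functions \(\psi_0,\dots,\psi_n\) with disjoint supports such that \(\psi_i\) does not vanish on the \(i\)-th pair. A non-zero linear function cannot vanish on a set of positive measure, so the \(n(n+1)\) functions \(\psi_i(\nabla\sigma(x))\,x_k\) are linearly independent modulo null sets. But the \(\ell_H\) form a space of dimension at most \(n^2\). Hence \(D_0\) consists of at most \(n\) pairs. Finally, \(\sigma(x)=\max_{\xi\in D_0}\langle\xi,x\rangle\) almost everywhere, and thus everywhere. As \(\sigma\) is a norm, its unit ball is a parallelotope.
\end{proof}

\begin{lemma}\label{lem:mean}
Let \(\J\) be a normalized Jacobian that is induced by an energy. Suppose that \(\J(s)\leq W(s)^n\) for all norms \(s\) sufficiently close to \(\euc\). Then \(\J=\J^E\) for an energy \(E\geq nW\).
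\end{lemma}

\begin{proof}
Write \(\J=\J^{E'}\) and choose \(F_0\in C_{E'}(\R^n)\) with \(\abs{\det F_0}=1\). The energy \(E(s)=E'(s\circ F_0^{-1})\) satisfies \(C_E(Y)=F_0^{-1}C_{E'}(Y)\) for all \(Y\). So \(\J^E=\J\) and \(I\in C_E(\R^n)\).

By continuity, it suffices to prove \(E(h)\geq nW(h)\) for norms \(h\) that are smooth away from the origin. Define \(A_0,A_1\colon\R^n\to C(S^{n-1})\) by
\[
(A_0x)(u)=\langle u,x\rangle,\qquad(A_1x)(u)=\langle\nabla h(u),x\rangle,
\]
and let \(Y\) be the span of their images, with the supremum norm. All functions in \(Y\) are odd, and \(s_{A_0}=\euc\), \(s_{A_1}=h\). Put \(s_t=s_{A_0+tA_1}\), and let \(\lambda\) be the Lipschitz constant of \(\nabla h\) on \(S^{n-1}\). For unit vectors \(u\), \(x\) we have \(\langle u,x\rangle=1-\frac12\abs{u-x}^2\) and \(\abs{\langle\nabla h(u),x\rangle-h(x)}\leq\lambda\abs{u-x}\). It follows that
\[
1+th(x)\leq s_t(x)\leq1+th(x)+\tfrac12\lambda^2t^2.
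\]
By Lemma~\ref{lem:C}(b) there is \(F\in C_E(Y)\) with \(FA_0=I\). For small \(t\) of either sign,
\[
\det(I+tFA_1)\leq\J(s_t)\leq W(s_t)^n=1+ntW(h)+O(t^2).
\]
Hence \(nW(h)=\tr(FA_1)\leq E(h)\).
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:LE}, the semi-norms \(\bL^E\) and \(\bL^\infty\) are equivalent. So they have the same currents, namely those of Ambrosio and Kirchheim. The formula for the mass follows from Lemma~\ref{lem:esssup} and Proposition~\ref{prop:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Clearly, (1) implies (2). By Proposition~\ref{prop:energy}, (2) implies (3). By Theorem~\ref{thm:main} and Lemma~\ref{lem:LE}, (3) implies (1). The same results cover the compatible case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Let \(\phi\) be the density of \(\J^E\) on \(Y\). By Lemma~\ref{lem:C}(d), the semi-norm \(a\mapsto\max_{F\in C_E(Y)}\abs{(\Lambda^nF)a}\) on \(\Lambda^nY\) extends \(\phi\). Its maximum with a sufficiently small multiple of any norm on \(\Lambda^nY\) is a norm that still extends \(\phi\).

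Given an injective \(A\colon\R^n\to Y\), choose \(F\in C_E(Y)\) with \(\abs{\det(FA)}=\J^E(s_A)\). Then \(P=A(FA)^{-1}F\) is a projection onto the image of \(A\). For every \(A'\) we have \(\J^E(s_{PA'})=\abs{\det(FA')}\leq\J^E(s_{A'})\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
The map \(E_\sigma\) is finite, monotone and positively homogeneous. Maps of rank one show that \(E_\sigma(s)>0\) for \(s\neq0\). By the Hahn--Banach theorem, a functional dominated by \(s+s'\) is a sum of functionals dominated by \(s\) and by \(s'\). Applied to the coordinates of a map into \(\ell_\infty^N\), this gives subadditivity. So \(E_\sigma\) is an energy.

For \(A\in\Hom(\R^n,Y)\), every linear contraction \((\R^n,s_A)\to\ell_\infty^N\) has the form \(UA\) for a linear contraction \(U\colon Y\to\ell_\infty^N\), again by Hahn--Banach. Thus \(E_\sigma(s_A)=\sup_{F\in\mathcal{F}_\sigma(Y)}\tr(FA)\). The set \(\mathcal{F}_\sigma(Y)\) is convex, since \(\ell_\infty^N\oplus_\infty\ell_\infty^{N'}=\ell_\infty^{N+N'}\). So its closure is \(C_{E_\sigma}(Y)\).

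In particular, elementary maps are \(1\)-Lipschitz into \((\R^n,\sigma)\), and \(\bL^\sigma\leq\bL^{E_\sigma}\). The left inequality in \eqref{eq:sigma} now follows from Theorem~\ref{thm:main}. If \(\bL^\sigma(\pi)\leq1\), then \(\sigma\circ D(\pi\circ\varphi_i)\leq\md\varphi_i\) almost everywhere. So the right inequality follows from Lemma~\ref{lem:esssup}.

Suppose that \(X\) is injective, that is, \(1\)-Lipschitz maps into \(X\) always admit \(1\)-Lipschitz extensions. Let \(\bL^\sigma(\pi)\leq1\) and \(x_1,\dots,x_N\in X\). The map \(\iota=(d(x_j,\cdot))_j\colon X\to\ell_\infty^N\) is \(1\)-Lipschitz and isometric on these points. Hence there is a \(1\)-Lipschitz map \(r\colon\ell_\infty^N\to X\) with \(r(\iota(x_j))=x_j\). The mollifications \(h_\epsilon\) of \(\pi\circ r\) have derivatives in \(\mathcal{F}_\sigma(\ell_\infty^N)\), and \(h_\epsilon(\iota(x_j))\to\pi(x_j)\). So \(\pi\in\mathcal{B}_{E_\sigma}(X)\). Thus \(\bL^\sigma=\bL^{E_\sigma}\), and equality holds on the left.

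Suppose that \(X\) is a closed Finsler \(n\)-manifold. Let \(x\in X\) and \(\epsilon>0\). On a small ball \(B(x,\delta)\) there is a \((1+\epsilon)\)-bi-Lipschitz chart \(\chi\) into a normed space \((\R^n,s)\) with \(\chi(x)=0\). Choose \(F\) with \(\sigma\circ F\leq s\) and \(\abs{\det F}=\J^\sigma(s)\). Choose a smooth function \(\rho\colon[0,\infty)\to[0,1]\) with \(\abs{t\rho'(t)}\leq\epsilon\) that equals \(1\) near \(0\) and vanishes on \([\delta/2,\infty)\). As \(X\) is a length space, the map \(\pi=\rho(d(x,\cdot))\,F\circ\chi\), extended by zero, satisfies \(\bL^\sigma(\pi)\leq(1+\epsilon)^2\). Hence \(G^{\bL^\sigma}_{\varphi_i}\geq(1+\epsilon)^{-3n}\J^\sigma(\md\varphi_i)\) almost everywhere on the preimage of a neighborhood of \(x\). Since \(x\) and \(\epsilon\) are arbitrary, equality holds on the right.

It remains to prove the equivalences. If (1) holds, then \((\R^n,\sigma)\) is isometric to \(\ell_\infty^n\). So \(\J^{E_\sigma}=\J^\sigma\), and (2) follows from \eqref{eq:sigma}. Clearly, (2) implies (3). By Theorem~\ref{thm:converse} and Proposition~\ref{prop:convex}, (3) implies (4). By Lemma~\ref{lem:parallelotope}, (4) implies (1).
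\end{proof}

For the last two proofs, we note that polar coordinates and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\J^{\bus}(s)=\Big(\int_{S^{n-1}}s(u)^{-n}\,du\Big)^{-1}\leq W(s)^n
\end{equation}
for every norm \(s\), with equality only for multiples of \(\euc\). Since the minimum in \eqref{eq:min} is attained, it follows that \(\J^{\mw}\) is normalized and that \(\J^{\bus}(s)<\J^{\mw}(s)\) unless \(s\) comes from an inner product.

\begin{proof}[Proof of Proposition~\ref{prop:ir}]
The first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:LE}. For the second, Theorem~\ref{thm:converse} gives \(\J=\J^E\) with \(E\) invariant. The average of \(s\circ O\) over \(O\in O(n)\) is \(W(s)\euc\). As \(E\) is convex, continuous and monotone, we get
\[
E(\euc)\,W(s)\leq E(s)\leq E(\euc)\max_{S^{n-1}}s.
\]
By \eqref{eq:min}, \(c\,\J^{\mw}\leq\J\leq c\,\J^{\ir}\) with \(c=(E(\euc)/n)^n\). All three Jacobians are normalized, so \(c=1\).
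\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:non}]
Suppose that \(\J\leq\J^{\bus}\) is normalized and realizable. By Theorem~\ref{thm:converse}, \eqref{eq:jensen} and Lemma~\ref{lem:mean}, we have \(\J=\J^E\) with \(E\geq nW\). Then \(\J^{\mw}\leq\J\leq\J^{\bus}\), a contradiction. The Holmes--Thompson Jacobian is at most \(\J^{\bus}\) by the Blaschke--Santal\'o inequality, and the circumscribed Riemannian Jacobian is so by monotonicity.

Now let \(n=2\) and \(\J=\max\{\J^{\mw},\frac{99}{100}\J^{m*}\}\). This Jacobian is normalized and agrees with \(\J^{\mw}\) near \(\euc\). It is totally convex: for a given plane, use the projection belonging to whichever of the two terms is larger on that plane. Suppose that \(\J\) is realizable. As before, \(\J=\J^E\) with \(E\geq2W\).

Let \(h\) be the support function of a regular hexagon with center \(0\) and circumradius \(1\). Then \(W(h)=3/\pi\) and \(\J^{m*}(h)=\sqrt3/2<W(h)^2\), so \(\J(h)\leq W(h)^2\). Define \(Fx=2\int_{S^1}\langle\nabla h(u),x\rangle\,u\,du\). For all matrices \(B\),
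\[
\tr(FB)=2\int_{S^1}\langle\nabla h(u),Bu\rangle\,du\leq2W(h\circ B)\leq E(h\circ B),
\]
so \(F\in C_E(\R^2,h)\). The map \(F\) commutes with the symmetries of the hexagon and has trace \(2W(h)\). Hence \(F=W(h)I\), and \(F\) maximizes the determinant on \(C_E(\R^2,h)\). The first inequality in \eqref{eq:lewis} now gives \(E(h)\leq2W(h)\).

A centered regular dodecagon is the Minkowski sum of two centered regular hexagons. So its support function \(h'\) satisfies \(E(h'\circ O)\leq2W(h')\) for all \(O\in O(2)\). By the second inequality in \eqref{eq:lewis}, \(\J(h')\leq W(h')^2\). But for circumradius \(1\) we have \(\J^{m*}(h')=1\), whereas
\[
W(h')^2=\Big(\frac{12}{\pi}\sin\frac{\pi}{12}\Big)^2<0.98.
\]
This contradicts \(\J\geq\frac{99}{100}\J^{m*}\).
\end{proof}

\end{document}
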